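# Uniformly least reliable graphs exist for every order and size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, among connected simple graphs with $n$ vertices and $m$ edges, the balloon graph minimizes the all-terminal reliability for every edge probability. This settles a 1990 conjecture of Boesch, Satyanarayana and Suffel and answers a question of Kelmans. More strongly, the balloon graph minimizes every coefficient of the Tutte specialization $T(G;1,y)$. We also show that the proposed two-variable strengthening is false: for infinitely many pairs $(n,m)$ there is no Tutte-minimum graph.

## 1. Introduction

Let $\mathcal C_{n,m}$ be the set of connected simple graphs with $n$ vertices and $m$ edges, where $n-1\le m\le\binom n2$. Let $N_i(G)$ be the number of connected spanning subgraphs of $G$ with $i$ edges. The *all-terminal reliability*
$$R(G;p)=\sum_i N_i(G)\,p^i(1-p)^{m-i}$$
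is the probability that $G$ stays connected when each edge is kept independently with probability $p$.

Put $g=m-n+1$. If $g\ge1$, write uniquely
$$g=\binom{r-1}{2}+\ell-1,\qquad 2\le \ell\le r,$$
and let $B_g$ be $K_r$ together with one more vertex joined to $\ell$ of its vertices. Let $B_0=K_1$. The *balloon graph* $L_{n,m}\in\mathcal C_{n,m}$ is obtained by attaching $n-|V(B_g)|$ pendant vertices to a vertex of maximum degree of $B_g$. Some authors attach a path instead, which gives the same reliability and the same Tutte polynomial.

**Conjecture** (Boesch, Satyanarayana and Suffel [1]). *For all $G\in\mathcal C_{n,m}$ and $p\in[0,1]$, we have $R(G;p)\ge R(L_{n,m};p)$.*

Kelmans [7, §1] asks whether every class $\mathcal C_{n,m}$ contains a graph that is least reliable for all $p$ simultaneously. For *most* reliable graphs he showed that the answer is no [6].

### Previously known results

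* The conjecture holds for very dense graphs, namely when $m\ge\binom n2-n+2$. This is due to Kelmans (see [7, §1]) and to Petingi, Saccoman and Schoppmann [9].
* For all $n$ and $m$, the balloon graph minimizes the reliability domination $T(G;1,0)$ [1]. Bogdanowicz proved that it minimizes the number of spanning trees $T(G;1,1)$, and determined all minimizers [2, 3].
* The problem reduces to threshold graphs, by the compression operation of Kelmans [6] and of Satyanarayana, Schoppmann and Suffel [11]. Kahl [4] extended this reduction to the whole Tutte polynomial.

Following [4, 5], call $G_0\in\mathcal C_{n,m}$ *Tutte-minimum* if for every $G\in\mathcal C_{n,m}$,
$$T(G;x,y)-T(G_0;x,y)=(x+y-xy)P(x,y)$$
for a polynomial $P$ with nonnegative coefficients. In 2025 Romero [10, §3] recorded the conjecture as open outside the dense range. He also stated the stronger open problem of whether every balloon graph is Tutte-minimum.

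### New results

**Theorem 1.** *For every $G\in\mathcal C_{n,m}$, the polynomial*
$$T(G;1,y)-T(L_{n,m};1,y)$$
*has nonnegative coefficients. It is zero if and only if contracting all bridges of $G$ gives $B_g$.*

**Corollary 2.** *For every $G\in\mathcal C_{n,m}$,*
$$N_i(G)\ge N_i(L_{n,m})\ \text{ for all } i,\qquad R(G;p)\ge R(L_{n,m};p)\ \text{ for all }p\in[0,1].$$
*The second inequality is strict for every $0<p<1$, unless contracting all bridges of $G$ gives $B_g$.*

The coefficients of $T(G;1,y)$ form the $h$-vector of the cographic matroid of $G$. By Merino's theorem [8], they also count the recurrent sandpile configurations of each level. Theorem 1 gives the exact minimum of each of these numbers over $\mathcal C_{n,m}$.

The stronger problem has a negative answer.

**Theorem 3.** *There are constants $g_0$ and $c>0$ such that $\mathcal C_{n,m}$ has no Tutte-minimum graph whenever $n-1+g_0\le m\le c\,n^{6/5}$.*

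### Method

We adapt an idea that Zhang, Jin, Wang, Yang and Zhang [12] use to maximize the $A_\alpha$-spectral radius. They pass to a threshold graph and move a whole run of cells of its Ferrers diagram at once, controlling the move through the symmetry of the vertices involved.

We move all but one of the cells in the last row, which makes a vertex of minimum degree pendant. A vertex elimination formula takes the place of their eigenvalue equations. Moving a single cell can increase the reliability, but the gains and losses along the row can be paired so that the total has the right sign. The proofs below are self-contained.

## 2. Basic tools

Multigraphs may have loops and parallel edges, and contraction keeps both. Adding an edge always adds a new copy. For a vertex $a$ and a multiset $P$ of vertices, $aP$ denotes the multiset of edges $\{az:z\in P\}$. For real polynomials in $y$, we write $f\succeq f'$ if $f-f'$ has nonnegative coefficients.

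For a multigraph $X=(V,E)$ with $V\neq\emptyset$, define
$$C(X)=\sum_{\substack{A\subseteq E\\ (V,A)\text{ connected}}}(y-1)^{|A|-|V|+1}.$$
Thus $C(X)=T(X;1,y)$ if $X$ is connected, and $C(X)=0$ otherwise. Splitting the sum according to whether $e\in A$ gives
$$C(X)=\begin{cases}C(X-e)+C(X/e)&\text{if $e$ is not a loop},\\ y\,C(X-e)&\text{if $e$ is a loop}.\end{cases}\tag{1}$$
Hence $C(X)\succeq0$, and contracting a bridge does not change $C$. In particular $C(L_{n,m})=C(B_g)$ depends only on $g$. We also have
$$C(X+e)\succeq C(X)\ \text{ if $e$ is not a loop},\qquad C(X+e)\succeq y\,C(X)\ \text{ for every } e.\tag{2}$$
The first inequality is immediate from (1). For the second, apply (1) to the edges of $X$ to reduce to the case that $X$ is edgeless. Then either $X$ has one vertex and equality holds, or $C(X)=0$.

**Lemma 4 (elimination).** *Let $X$ have at least two vertices, and let $u$ be a vertex with no loop. List the edges at $u$ in any order as $ut_1,\dots,ut_q$, where the $t_i$ need not be distinct. Then*
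$$C(X)=\sum_{i=1}^q C\bigl(X-u+\{t_it_j:j<i\}\bigr).$$

*Proof.* Apply (1) to $ut_q$, then to $ut_{q-1}$ in the deletion term, and so on. The contraction terms are the ones displayed. In the final deletion term $u$ is isolated, so that term is zero. ∎

Let $\mu_X(a,z)$ be the number of edges between $a$ and $z$. The next lemma is a multigraph form of the compression inequality of [4, 6, 11]. As in [4], we prove it by deleting and contracting the edges that are not involved.

**Lemma 5 (compression).** *Let $a\ne b$ satisfy $\mu_X(a,z)=\mu_X(b,z)$ for all $z\notin\{a,b\}$. Let $P,Q$ be multisets of vertices outside $\{a,b\}$. Then*
$$C(X+aP+bQ)\succeq C(X+aP+aQ).$$

*Proof.* Apply (1) on both sides to all loops and to all edges with no end in $\{a,b\}$. This preserves the hypothesis, with $P,Q$ replaced by their images. So we may assume that there are no loops and that every edge meets $\{a,b\}$.

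Write $[k]=1+y+\dots+y^{k-1}$, with $[0]=0$. Consider any multigraph $X'$ of this form, with $\gamma$ edges $ab$, $\alpha_z$ edges $az$ and $\beta_z$ edges $bz$ for $z\notin\{a,b\}$. We claim that
$$(y-1)C(X')=y^\gamma\prod_z[\alpha_z+\beta_z]-\prod_z\bigl([\alpha_z]+[\beta_z]\bigr).\tag{3}$$
To see this, give an edge set $A$ the weight $(y-1)^{|A|-|V|+2}$. The first term is the total weight of the sets that leave no $z$ isolated. Such a set is disconnected exactly when it contains no edge $ab$ and joins each $z$ to only one of $a,b$. The second term is the total weight of these sets. This proves (3).

Let $\nu_z=\mu_X(a,z)$, and let $p_z,q_z$ be the multiplicities of $z$ in $P,Q$. The first term of (3) is the same for the two graphs in the lemma. The factors in the second term are, respectively,
$$\sigma_z=[\nu_z+p_z]+[\nu_z+q_z],\qquad \sigma'_z=[\nu_z+p_z+q_z]+[\nu_z].$$
They satisfy $\sigma'_z-\sigma_z=(y-1)y^{\nu_z}[p_z][q_z]$. Ordering the vertices and telescoping, we get
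$$C(X+aP+bQ)-C(X+aP+aQ)=\sum_z y^{\nu_z}[p_z][q_z]\prod_{w<z}\sigma'_w\prod_{w>z}\sigma_w\succeq0.\qquad∎$$

Say that $a$ *dominates* $b$ in $X$ if $\mu_X(a,z)\ge\mu_X(b,z)$ for all $z\notin\{a,b\}$. We allow $a=b$. Taking $aP$ to be the surplus edges at $a$ and $Q=\{z\}$ in Lemma 5 gives
$$a\text{ dominates }b\text{ in }X,\quad z\notin\{a,b\}\quad\Longrightarrow\quad C(X+az)\preceq C(X+bz).\tag{4}$$

A vertex is *universal* if it is adjacent to all other vertices. The following lemma is the usual reduction to threshold graphs, in the form that we need.

**Lemma 6.** *For every $G\in\mathcal C_{n,m}$ there is $G'\in\mathcal C_{n,m}$ with $C(G')\preceq C(G)$ in which every neighbour of a vertex of minimum degree is universal.*

*Proof.* Among the graphs $G'\in\mathcal C_{n,m}$ with $C(G')\preceq C(G)$, choose one with the largest sum of squared degrees. Let $a,b$ be distinct vertices at distance at most two. Put $P=N(a)\setminus N[b]$ and $Q=N(b)\setminus N[a]$.

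Replacing $bQ$ by $aQ$ gives a simple graph. It is connected, because $a$ and $b$ remain at distance at most two. By Lemma 5 its polynomial is $\preceq C(G')$, and its sum of squared degrees is larger by $2|P||Q|$. So $P$ or $Q$ is empty. It follows that $a$ dominates $b$ whenever $\deg a\ge\deg b$.

In particular, a vertex of maximum degree dominates all its neighbours, and so it is universal by connectivity. Thus all distances are at most two, and a vertex $v$ of minimum degree is dominated by every vertex. Hence every neighbour of $v$ is universal. ∎

## 3. Moving a row

Fix a set $S=\{s_1,\dots,s_d\}$ with $d\ge1$. Call a multigraph $H$ containing $S$ *uniform* if:

* $H[S]$ is a simple complete graph;
* every vertex $u\notin S$ is joined to each vertex of $S$ by the same number $\mu(u)\ge1$ of edges.

The edges with both ends outside $S$ are arbitrary. Deleting or contracting such an edge preserves uniformity, and so does deleting a vertex outside $S$. Every permutation of $S$ induces an automorphism of a uniform multigraph.

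For $1\le k\le d$, let $H^{(k)}$ be $H$ with a new vertex $v$ joined to $s_1,\dots,s_k$. The next lemma bounds the effect of moving one edge away from $v$.

**Lemma 7 (exchange inequality).** *Let $H$ be uniform, let $u,w\in V(H)\setminus S$ (possibly equal), and let $1\le k<d$. Then*
$$C(H^{(k+1)})-C(H^{(k)}+uw)\succeq\Bigl(1-\frac{2k}{d}\Bigr)C(H).\tag{5}$$

*Proof.* All three terms of (5) obey (1) with respect to any edge of $H-S$, where $u,w$ are replaced by their images after a contraction. By induction on the number of such edges, we may assume that $H-S$ has no edges.

Extend the sequence $s_i$ periodically by $s_{i+d}=s_i$, and define the edge multisets
$$Z_i=\{s_is_j:1\le j<i\}\qquad(i\ge1).$$
Let $Y$ be uniform and $i<d$. Interchanging $s_i$ and $s_{i+1}$ shows that $Y+Z_{i+1}\cong Y+Z_i+s_is_{i+1}$. So (2) gives
$$C(Y+Z_{i+1})\succeq C(Y+Z_i),\qquad C(Y+Z_{i+1})\succeq y\,C(Y+Z_i)\qquad(i<d).\tag{6}$$

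Suppose first that $u=w$, so that $uw$ is a loop. Eliminating $v$ by Lemma 4 and using (6), we find that the left side of (5) is
$$C(H)+\sum_{i=1}^k\bigl(C(H+Z_{i+1})-y\,C(H+Z_i)\bigr)\succeq C(H).$$
This proves (5) in that case.

Now let $u\ne w$. Put $X=H^{(k)}$ and $s=s_{k+1}$, so that $H^{(k+1)}=X+vs$.

**Step 1.** We show that
$$C(X-u)\preceq\frac kd\,C(H),\qquad C(X-w)\preceq\frac kd\,C(H).\tag{7}$$
Let $c_i=C(H-u+Z_i)$. Eliminating $v$ from $X-u$, and $u$ from $H$, gives
$$C(X-u)=\sum_{i=1}^k c_i,\qquad C(H)=\sum_{i=1}^{\mu(u)d}c_i\succeq\sum_{i=1}^d c_i.$$
By (6), $c_1\preceq\dots\preceq c_d$. So the average of the first $k$ terms is $\preceq$ the average of the first $d$. This proves the first inequality, and the second follows in the same way.

**Step 2.** We show that
$$C(X+vs)-C(X+vw)\succeq-\,C(X-w).\tag{8}$$
Eliminate $w$ from both graphs. In the first, order its neighbours as $s_1,\dots,s_{\mu(w)d}$. In the second, order them as $v,s_1,\dots,s_{\mu(w)d}$. With $X_i=X-w+Z_i$, we get
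$$C(X+vs)=\sum_{i=1}^{\mu(w)d}C(X_i+sv),\qquad C(X+vw)=C(X-w)+\sum_{i=1}^{\mu(w)d}C(X_i+s_iv).$$
Since $s$ is not adjacent to $v$ in $X$, every $s_i$ dominates $s$ in $X-w$. All edges of $Z_i$ are incident with $s_i$, so $s_i$ also dominates $s$ in $X_i$. By (4), $C(X_i+s_iv)\preceq C(X_i+sv)$ for each $i$. This proves (8).

**Step 3.** We show that
$$C(X+vw)-C(X+uw)\succeq C(H)-C(X-u).\tag{9}$$
Put $q=\mu(u)d$ and $Y_{ij}=H-u+Z_i+Z_j$. In $X+vw$, eliminate $v$ with the order $w,s_1,\dots,s_k$, and then eliminate $u$ in every term but the first. In $X+uw$, eliminate $u$ with the order $w,s_1,\dots,s_q$, and then eliminate $v$ in every term but the first. The results are
$$C(X+vw)=C(H)+\sum_{i=1}^k\sum_{j=1}^q C(Y_{ij}+s_iw),$$
$$C(X+uw)=C(X-u)+\sum_{i=1}^k\sum_{j=1}^q C(Y_{ij}+s_jw).$$
The parts of the two double sums with $j\le k$ are equal, because $Y_{ij}=Y_{ji}$.

In the remaining terms $j>i$, and we claim that $s_j$ dominates $s_i$ in $Y_{ij}$. This is trivial if $s_i=s_j$. Otherwise, for $z\notin\{s_i,s_j\}$,
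$$\mu_{Y_{ij}}(s_j,z)-\mu_{Y_{ij}}(s_i,z)=\#\{t<j:s_t=z\}-\#\{t<i:s_t=z\}\ge0.$$
By (4), $C(Y_{ij}+s_jw)\preceq C(Y_{ij}+s_iw)$. This proves (9).

Adding (8) and (9), and then using (7), gives
$$C(X+vs)-C(X+uw)\succeq C(H)-C(X-u)-C(X-w)\succeq\Bigl(1-\frac{2k}d\Bigr)C(H).\qquad∎$$

The factor $1-2k/d$ is negative for $k>d/2$. However, the factors for $k$ and $d-k$ are opposite, and this allows us to move the whole row.

**Proposition 8 (row transfer).** *Let $H$ be uniform, and let $f_1,\dots,f_{d-1}$ be new non-loop edges with all ends in $V(H)\setminus S$. Then*
$$C(H^{(d)})\succeq C(H+f_1+\dots+f_{d-1}).$$

*Proof.* Let $H_j=H+f_1+\dots+f_j$. Each $H_j$ is uniform, and $C(H_0)\preceq\dots\preceq C(H_{d-1})$ by (2). For $1\le k<d$, apply Lemma 7 to $H_{d-1-k}$ and the edge $f_{d-k}$:
$$C\bigl(H_{d-1-k}^{(k+1)}\bigr)-C\bigl(H_{d-k}^{(k)}\bigr)\succeq\Bigl(1-\frac{2k}d\Bigr)C(H_{d-1-k}).$$
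Sum over $k$. The left side telescopes. On the right, pair $k$ with $d-k$, noting that a term with $k=d/2$ vanishes. We obtain
$$C\bigl(H_0^{(d)}\bigr)-C\bigl(H_{d-1}^{(1)}\bigr)\succeq\sum_{1\le k<d/2}\Bigl(1-\frac{2k}d\Bigr)\bigl(C(H_{d-1-k})-C(H_{k-1})\bigr)\succeq0.$$
Finally, $v$ is pendant in $H_{d-1}^{(1)}$, so $C(H_{d-1}^{(1)})=C(H_{d-1})$. ∎

## 4. The dense range

To stay within simple graphs, the row transfer needs $d-1$ non-edges to fill. We therefore treat graphs with few non-edges separately. For reliability this is the known case [7, 9]. We prove the coefficientwise statement.

Let $D_{n,h}$ be $K_n$ with $h$ edges at one vertex removed. For $0\le h\le n-2$ this is the balloon graph with $\binom n2-h$ edges.

**Proposition 9.** *If a connected simple graph $G$ on $n$ vertices has $h\le n-2$ non-edges, then $C(G)\succeq C(D_{n,h})$.*

*Proof.* We use induction on $h$, the case $h=0$ being trivial. Let $h\ge1$. By Lemma 6, we may assume that $G$ has a vertex $v$ of minimum degree $d$ whose neighbourhood $S$ consists of universal vertices. Let $b\neq v$ be a non-neighbour of $v$, and put $H=G-v$. By (1),
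$$C(G)=C(G+vb)-C(H+bS).\tag{10}$$
Let $M_t$ be $K_{n-1}$ with $t$ of the edges at one vertex doubled. The same identity for $D_{n,h}$ reads
$$C(D_{n,h})=C(D_{n,h-1})-C(M_{n-1-h}).\tag{11}$$
By induction, $C(G+vb)\succeq C(D_{n,h-1})$. In view of (10) and (11), it suffices to prove that $C(H+bS)\preceq C(M_{n-1-h})$.

The graph $H$ has $h'=h-(n-1-d)<d$ non-edges, and none of them meets $S$. In $H+bS$, the $d$ edges from $b$ to $S$ are doubled. Process the non-edges of $H$ one at a time, starting with those at $b$. For each non-edge $f$, remove one copy of a still doubled edge $bs$ and insert $f$. The final graph is $M_{d-h'}=M_{n-1-h}$.

We check that no step decreases any coefficient. Let $X$ be the current graph after the copy of $bs$ is removed and before $f$ is inserted. In $X$ the vertex $s$ is universal, and no vertex outside $S\cup\{b\}$ meets a multiple edge. Hence $s$ dominates every vertex outside $S\cup\{b\}$.

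* If $f=bu$, then (4) gives $C(X+sb)\preceq C(X+ub)$.
* If $f=uw$ with $b\notin\{u,w\}$, then all non-edges at $b$ have already been filled. So $b$ is universal and dominates $w$. Two applications of (4) give $C(X+sb)\preceq C(X+ub)\preceq C(X+uw)$. ∎

## 5. Proofs of Theorem 1 and Corollary 2

**The inequality.** We prove $C(G)\succeq C(B_g)$ by induction on $n$. The cases $n\le2$ are trivial. Let $h=\binom n2-m$. If $h\le n-2$, apply Proposition 9.

Suppose that $h\ge n-1$. By Lemma 6, we may assume that $G$ has a vertex $v$, of degree $d\ge1$, whose neighbourhood $S$ consists of universal vertices. Then $H=G-v$ is uniform and $G=H^{(d)}$.

The graph $H$ has $h-(n-1-d)\ge d$ non-edges, none of which meets $S$. Adding $d-1$ of them gives a graph $H'\in\mathcal C_{n-1,m-1}$, which has the same value of $g$. By Proposition 8 and the induction hypothesis,
$$C(G)\succeq C(H')\succeq C(B_g)=C(L_{n,m}).$$

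**Equality.** Let $G^*$ be the simple graph obtained by contracting all bridges of $G$. Then $C(G^*)=C(G)$, so $G^*\cong B_g$ implies equality.

Conversely, suppose that $C(G)=C(L_{n,m})$. The case $g=0$ is trivial, so let $g\ge1$. By definition,
$$C(G)\big|_{y=1+t}=\sum_i N_i(G)\,t^{\,i-n+1}.\tag{12}$$
The number of bridges of $G$ is $m-N_{m-1}(G)$, so $G$ and $L_{n,m}$ have equally many bridges. Therefore $G^*$, like $B_g$, has $r+1$ vertices and $r-\ell$ non-edges. By (12) applied to these two graphs, $N_i(G^*)=N_i(B_g)$ for all $i$.

Some set of $\ell$ edges disconnects $B_g$, so $G^*$ has a cut with at most $\ell$ edges. A cut with at least two vertices on each side requires $r\ge3$, and it has at least $2(r-1)-(r-\ell)>\ell$ edges. Hence $G^*$ has a vertex of degree at most $\ell$. This vertex meets all $r-\ell$ non-edges, so $G^*\cong B_g$. This proves Theorem 1. ∎

**Proof of Corollary 2.** The substitution $y=1+t$ preserves nonnegativity of coefficients. So Theorem 1 and (12) give $N_i(G)\ge N_i(L_{n,m})$ for all $i$. At least one of these inequalities is strict unless $G^*\cong B_g$. The statements about $R(G;p)$ now follow from its definition. ∎

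## 6. Proof of Theorem 3

Write $L=L_{n,m}$. Suppose that $G_0$ is Tutte-minimum. Setting $x=1$ in the definition gives $C(L)\succeq C(G_0)$. By Theorem 1, contracting the bridges of $G_0$ gives $B_g$, and so $G_0$ and $L$ have the same Tutte polynomial. It therefore suffices to show that $L$ is not Tutte-minimum.

**A necessary condition.** For an edge set $A$, let $\nu(A)$ be its nullity, that is, the dimension of its cycle space. Let $F(G)$ be the number of sets $A\subseteq E(G)$ with $|A|=10$ and $\nu(A)\ge4$.

Let $n\ge8$, and suppose that $G\in\mathcal C_{n,m}$ satisfies $T(G)-T(L)=(x+y-xy)P$, where $P$ has nonnegative coefficients. Put $x=1+\xi$ and $y=1+\eta$. Then $x+y-xy=1-\xi\eta$, and
$$T(G)=\sum_{A\subseteq E(G)}\xi^{\,n-1-|A|+\nu(A)}\eta^{\,\nu(A)},\qquad P(1+\xi,1+\eta)=\bigl(T(G)-T(L)\bigr)\sum_{j\ge0}(\xi\eta)^j.$$
An edge set $A$ contributes to the coefficient of $\xi^{n-8}\eta^3$ in the last product exactly when $|A|=10$ and $\nu(A)\le3$. Both graphs have $\binom m{10}$ sets of ten edges, so this coefficient is $F(L)-F(G)$. Hence
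$$F(G)\le F(L).\tag{13}$$

**An upper bound for $F(L)$.** We claim that $F(L)=O(m^{9/2})$, with an absolute implied constant. Let $A$ be counted by $F(L)$, and let $A'$ be the union of its cycles. Then $A'$ lies in $B_g$, which has $O(\sqrt m)$ vertices, and $\nu(A')=\nu(A)\ge4$.

Let the components of $A'$ have $p_1,\dots,p_k\ge3$ vertices, and put $p=\sum p_i$. Then
$$|A'|-\frac p2=\nu(A')+\sum_{i=1}^k\Bigl(\frac{p_i}2-1\Bigr).$$
The last sum is at least $3/2$ unless $(p_1,\dots,p_k)$ is $(3)$, $(4)$ or $(3,3)$. In these three cases the nullity is at most $1$, $3$ and $2$ respectively, so they do not occur. Thus $|A'|-p/2\ge11/2$.

There are boundedly many isomorphism types for $A'$. Each type accounts for $O(m^{p/2}\,m^{10-|A'|})=O(m^{9/2})$ sets $A$. This proves the claim.

**The range $2n-3\le m\le c\,n^{6/5}$.** Take $c\le1$ and $n$ large, and put $s=\max\{2,\lfloor m/n\rfloor\}$. Then $m/(2n)\le s\le n/2$. The join of $K_s$ with $n-s$ isolated vertices has at most $m$ edges. Add edges to it arbitrarily to obtain $G\in\mathcal C_{n,m}$.

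The graph $K_{2,5}$ has ten edges and nullity four, so
$$F(G)\ge\binom s2\binom{n-s}5\ge c_1m^2n^3\ge c_1c^{-5/2}\,m^{9/2}$$
for an absolute constant $c_1>0$. If $c$ is small enough, this contradicts (13). In particular, there is $n_0$ such that, for all $n\ge n_0$, the graph $L_{n,m}$ is not Tutte-minimum in this range, and the range includes $m=2n-3$.

**The range $n-1+g_0\le m<2n-3$.** Let $g_0=n_0-2$ and $n'=g+2$, so that $n_0\le n'<n$. Take $G'\in\mathcal C_{n',2n'-3}$ witnessing that $L_{n',2n'-3}$ is not Tutte-minimum. Attach $n-n'$ pendant vertices to $G'$ to obtain $G\in\mathcal C_{n,m}$. Then
$$T(G)-T(L_{n,m})=x^{\,n-n'}\bigl(T(G')-T(L_{n',2n'-3})\bigr).$$
So the quotient by $x+y-xy$ still has a negative coefficient.

Finally, if $m\geq 2n-3$, decreasing $c$ if necessary ensures that the hypothesis $n-1+g_0\le m\le c\,n^{6/5}$ forces $n\ge n_0$. The two ranges then cover all cases. ∎
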